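\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\par\addvspace{0.1cm}\noindent \bf Proof. }}{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\RR{\mathbb{R}}
\def\BB{\mathbb{B}}
\def\g{\mathbf{g}}
\def\D{\mathcal{D}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{The M\"obius anomaly of regularized Riesz energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The regularized Riesz energy of exponent $-2m$ of a compact $m$-dimensional submanifold of Euclidean space is known to be M\"obius invariant for closed submanifolds of odd dimension and for domains of even dimension. We settle the other cases. For even $m$ and positive codimension we prove the conjecture of O'Hara and Solanes that invariance fails. We then restore it by an explicit local term, in every even dimension and every codimension, with or without boundary. This extends the Auckly--Sadun energy of surfaces. For odd $m$ and nonempty boundary we prove that no local term can restore invariance.
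\end{abstract}

\section{Introduction}

Let $M\subset\RR^n$ be a smooth compact submanifold of dimension $m\ge1$, possibly with boundary. Regular domains are the case $m=n$. The Riesz energy of $M$ continues meromorphically in the exponent, and near $z=-2m$ we write
\begin{equation}\label{laurent}
B_M(z)=\int_{M\times M}|x-y|^z\,dxdy=\frac{R(M)}{z+2m}+E(M)+O(z+2m).
\end{equation}
The number $E(M)$ is Hadamard's finite part of $\int|x-y|^{-2m}dxdy$. The integrand is M\"obius invariant, but the regularization need not be. We determine when $E$ is M\"obius invariant, and when it becomes so after adding a {\em local functional}
\begin{equation}\label{local}
F(M)=\int_M f_1\,dx+\int_{\partial M}f_2\,dx .
\end{equation}
Here $f_1(x)$ is any continuous function of the $k$-jet of $M$ at $x$, and $f_2(x)$ is any continuous function of the $k$-jets of $M$ and $\partial M$ and of the conormal at $x$, for some fixed $k$. The jets include the position $x$. The answer is that {\em such a correction always exists for closed submanifolds, and exists for submanifolds with boundary if and only if $m$ is even}.

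\medskip
We first recall what is known. For knots, $E$ is the energy of O'Hara \cite{O1}, whose M\"obius invariance was discovered by Freedman, He and Wang \cite{FHW}. The function $B_M$ was introduced by Brylinski \cite{B} for knots and by Fuller and Vemuri \cite{FV} for closed submanifolds. O'Hara and Solanes \cite{OS}, who write $E_M(-2m)$ and $R_M(-2m)$ for our $E(M)$ and $R(M)$, proved that $E$ is M\"obius invariant for closed submanifolds of odd dimension and for domains of even dimension. They conjectured \cite[\S3.3]{OS} that in each even dimension some closed $M$ has $R(M)\neq0$, so that $E$ is not even scale invariant, and they verified this for surfaces. Later O'Hara \cite{O3} showed that $R$ is M\"obius invariant and studied it in detail for $m=4$.

For closed surfaces in $\RR^3$, Auckly and Sadun \cite{AS} had found the M\"obius invariant energies
\begin{equation}\label{AS}
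E(M)+\frac{\pi}{16}\int_M(\kappa_1-\kappa_2)^2\log(\kappa_1-\kappa_2)^2dx+\frac{\pi^2}{2}\chi(M)+c\int_M(\kappa_1-\kappa_2)^2dx,\qquad c\in\RR,
\end{equation}
and their analogues in higher codimension (see \cite{O2} for this form). The energies of Kusner and Sullivan \cite{KS} exist in all dimensions, but have a different integrand. We know of no earlier proof of the conjecture for general $m$, and of no invariant correction of $E$ for closed submanifolds of even dimension $m\ge4$.

\medskip
We begin with an exact formula for the change of $E$ under a M\"obius transformation (Proposition \ref{anomaly}). For even $m<n$ we then show that $R(M)\ne0$ for an open and dense set of submanifolds, which proves the conjecture in every isotopy class (Theorem \ref{conjecture}). In even dimension $R(M)$ is the integral of a local residue $r$, and we prove that
\[
E(M)+\frac1m\int_M r\log|r|\,dx
\]
is M\"obius invariant for closed $M$ (Theorem \ref{closed}). The logarithmic term is modelled on \eqref{AS}. When $M$ has boundary, one further local term, a kind of $Q$-curvature, is needed (Theorem \ref{even}). We also find that the energies \eqref{AS} are unbounded below for every $c$ (Proposition \ref{unbounded}). The preprint version of \cite{AS} expected a lower bound for large $c$.

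The last part of the paper treats odd $m$ and nonempty boundary. Here no local functional makes $E$ invariant, even on domains close to a ball (Theorem \ref{odd}). The reason is that the hyperbolic volume class in $H^m(\mathfrak{so}(m,1))$ does not extend to $\mathfrak{so}(m+1,1)$. This dichotomy resembles the one between conformal anomalies of types A and B in physics \cite{DS,Bo}, where cohomological methods are standard. Those results concern polynomial counterterms and arbitrary changes of scale. Our counterterms are merely continuous and only the M\"obius group acts, so a different argument is required.

\section{Regularization on compact submanifolds}

We write $[s^k]\Phi$ for the $k$-th Taylor coefficient of $\Phi$ at $s=0$, and $o_k$ for the volume of $S^k$. We use the following standard fact (cf.\ \cite[\S2]{OS}, \cite{FV}). If $\Phi(s,z)$ is smooth, entire in $z$, and zero for large $s$, then $\int_0^\infty s^{z+m-1}\Phi(s,z)\,ds$ continues meromorphically, with at most simple poles at $z=-m-k$ $(k=0,1,\dots)$ and residues $[s^k]\Phi(s,-m-k)$. If $\Phi$ does not depend on $z$, the constant Laurent coefficient at any point is Hadamard's finite part.

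\subsection{Analytic continuation}

For $\rho\in C^\infty(M\times M)$ put $B_M(z;\rho)=\int_{M\times M}|x-y|^z\rho(x,y)\,dxdy$.

\begin{proposition}\label{continuation}
The function $B_M(z;\rho)$ continues meromorphically to $\mathbb C$ with at most simple poles, and its constant Laurent coefficients are Hadamard's finite parts. The continuation is continuous in $\rho\in C^\infty(M\times M)$, and is smooth in any parameters on which $\rho$ and the embedding depend smoothly. The residues depend only on the data near the diagonal.
\end{proposition}

\begin{proof}
A weight vanishing near the diagonal gives an entire function. So we may assume that $\rho$ is supported in $U\times U$, where $U$ is a small set parametrized by a chart $\phi$ on the half-space $\{p_m\ge0\}$. After replacing $\rho$ by $\rho(x,y)+\rho(y,x)$, we need only integrate over the pairs $(p,p+s\theta)$ with $p_m\ge0$, $s\ge0$, $\theta\in S^{m-1}$ and $\theta_m\ge0$. We have
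\[
|\phi(p+s\theta)-\phi(p)|=s\lambda,\qquad \lambda=\Big|\int_0^1D\phi(p+\tau s\theta)\theta\,d\tau\Big|,
\]
and $\lambda$ is smooth and positive. As $U$ is small, $t=s\lambda$ can replace $s$ as a variable. Integrating over $p$ and $\theta$ gives $B_M(z;\rho)=\int_0^\infty t^{z+m-1}\Phi_\rho(t)\,dt$. Here $\Phi_\rho$ is smooth and compactly supported, and it depends continuously on $\rho$ and smoothly on parameters. The cutoff $|x-y|>\e$ becomes $t>\e$, so all the assertions reduce to one variable.
\end{proof}

M\"obius transformations are always assumed to be finite on the submanifold considered. If $g$ is one and $e^{\sigma_g}$ is its conformal factor, then
\begin{equation}\label{moebius}
|gx-gy|=e^{(\sigma_g(x)+\sigma_g(y))/2}|x-y|,\qquad d(gx)=e^{m\sigma_g(x)}dx,\qquad \sigma_{gh}=\sigma_g\circ h+\sigma_h .
\end{equation}
Define a distribution $u_M$ on $M$ by
\[
u_M(f)=\Res_{z=-2m}B_M\big(z;f(x)\big)=\Res_{z=-2m}B_M\Big(z;\frac{f(x)+f(y)}2\Big).
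\]
In particular $u_M(1)=R(M)$.

\begin{proposition}\label{anomaly}
For every M\"obius transformation $g$,
\[
u_{gM}(f)=u_M(f\circ g),\qquad E(gM)=E(M)+u_M(\sigma_g).
\]
\end{proposition}

\begin{proof}
Put $w=z+2m$ and $\bar\sigma=(\sigma_g(x)+\sigma_g(y))/2$. By \eqref{moebius}, $B_{gM}(z;f(x))=B_M(z;f(gx)e^{w\bar\sigma})$. Write $e^{w\bar\sigma}=1+w\bar\sigma+w^2\rho_w$, where $\rho_w$ is bounded in $C^\infty$ near $w=0$. The pole is simple, so the last term contributes $O(w)$. Comparing residues gives the first formula. Comparing constant terms for $f=1$ gives the second.
\end{proof}

\subsection{Local residues}

Let $N$ be a $d$-dimensional submanifold without boundary, not necessarily compact, and let $f\in C_c^\infty(N)$. Following \cite{FV}, write $N$ near $x$ as the graph of a function $v$, with $x=(p,v(p))$ and volume element $J\,dp$. Up to an entire function, $\int_N|x-y|^zf(y)dy$ equals
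\[
\int_0^\infty s^{z+d-1}\int_{S^{d-1}}\Big(1+\frac{|v(p+s\theta)-v(p)|^2}{s^2}\Big)^{z/2}(fJ)(p+s\theta)\,d\theta\,ds,
\]
where $f$ has been cut off near $x$. The inner integrand is unchanged by $(s,\theta)\mapsto(-s,-\theta)$, so the inner integral is even in $s$. Hence poles occur only at $z=-d-2j$, with residues
\begin{equation}\label{Pj}
P_j^Nf(x)=\int_{S^{d-1}}[s^{2j}]\Big\{\Big(1+\frac{|v(p+s\theta)-v(p)|^2}{s^2}\Big)^{-d/2-j}(fJ)(p+s\theta)\Big\}d\theta .
\end{equation}
All this is locally uniform in $x$. Thus $P_j^N$ is a differential operator whose coefficients involve at most $2j+1$ derivatives of $v$. Changing variables by \eqref{moebius} and taking the residue, we get, with $\sigma=\sigma_g$,
\begin{equation}\label{covariance}
e^{(d/2+j)\sigma}\,(P_j^{gN}f)\circ g=P_j^N\big(e^{(d/2-j)\sigma}f\circ g\big).
\end{equation}
When $d=m$ is even we put $P=P^N_{m/2}$ and $r=r_N=P1$. Then \eqref{covariance} gives
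\begin{equation}\label{rlaw}
e^{m\sigma}\,r_{gN}\circ g=r_N .
\end{equation}
So $r\,dx$ is pointwise M\"obius invariant. This is the local form of the invariance of $R$ proved in \cite{O3}.

\begin{proposition}\label{structure}
(i) If $m$ is odd, then $u_M$ is supported on $\partial M$.

(ii) If $m$ is even, then $u_M(f)=\frac12\int_M(rf+Pf)\,dx$. If moreover $M$ is closed, then $u_M(f)=\int_Mrf\,dx$.
\end{proposition}

\begin{proof}
If $f$ vanishes near $\partial M$, we may take the residue of $\int_M|x-y|^zdy$ at $z=-2m$ first and then integrate against $f$. This proves (i) and the closed case of (ii).

In general, enlarge $M$ to a submanifold $N$ without boundary. Extend $\frac12(f(x)+f(y))$ to a symmetric weight $\rho\in C_c^\infty(N\times N)$ that has the same form near $M\times M$. The integral of $|x-y|^z\rho$ over $M\times N$ has residue $\frac12\int_M(rf+Pf)dx$ at $z=-2m$. It remains to see that the integral over $M\times(N\setminus M)$ has no pole there.

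By a symmetric partition of unity we may work in a chart $\phi$ in which $M=\{p_m\ge0\}$. Write the two points as $c\pm s\theta/2$. The region of integration is $s>0$, $\theta_m>0$, $|c_m|\le s\theta_m/2$. The distance is $s\lambda$, where $\lambda=|\int_{-1/2}^{1/2}D\phi(c+\tau s\theta)\theta\,d\tau|$ is even in $s$. The weight, multiplied by the two Jacobians, is a function $\tilde\rho$ that is also even in $s$, by symmetry. The integral is therefore $\int_0^\infty s^{z+m-1}\Phi(s,z)ds$ with
\[
\Phi(s,z)=\int_{\theta_m>0}\int_{\RR^{m-1}}\int_{-s\theta_m/2}^{s\theta_m/2}\lambda^z\tilde\rho\;dc_m\,dc'\,d\theta .
\]
This function is odd in $s$. As $m$ is even, $[s^m]\Phi=0$.
\end{proof}

Propositions \ref{anomaly} and \ref{structure}(i) recover the invariance of $E$ for closed submanifolds of odd dimension \cite{OS}.

\section{Energies of closed submanifolds}

In this section $m$ is even and $m<n$.

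\subsection{The residue at $z=-2m$}

On the graph of $v$ write $r\,dx=\mathcal R[v]\,dp$. By \eqref{Pj},
\begin{equation}\label{Rv}
\mathcal R[v](p)=\int_{S^{m-1}}[s^m]\Big\{\Big(1+\frac{|v(p+s\theta)-v(p)|^2}{s^2}\Big)^{-m}J(p+s\theta)J(p)\Big\}d\theta .
\end{equation}
This is a real analytic function of the derivatives of $v$ at $p$ of orders $1,\dots,m+1$, and it is unchanged by $v\mapsto-v$.

\begin{lemma}\label{second}
If $v\in C_c^\infty(\RR^m,\RR^{n-m})$ is not zero, then $\int\mathcal R[tv]\,dp=\alpha t^2+O(t^4)$, where
\[
\alpha=(-1)^{m/2+1}\frac{2m}{(m+2)!}\int_{S^{m-1}}\int_{\RR^m}\big|\partial_\theta^{\,m/2+1}v\big|^2\,dp\,d\theta\ne0 .
\]
\end{lemma}

\begin{proof}
For the graph of $tv$, the coefficient of $t^2$ in the braces of \eqref{Rv} is
\[
-m\,\frac{|v(p+s\theta)-v(p)|^2}{s^2}+\frac12|Dv(p+s\theta)|^2+\frac12|Dv(p)|^2 .
\]
The integrals in $p$ of the last two terms do not depend on $s$, so they do not contribute to $[s^m]$. For the first term we have
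\[
[s^{m+2}]\int|v(p+s\theta)-v(p)|^2dp=-\frac{2}{(m+2)!}\int\langle v,\partial_\theta^{\,m+2}v\rangle\,dp .
\]
Integrating by parts $m/2+1$ times gives the formula. A compactly supported $v$ for which $\alpha=0$ is a polynomial, and hence zero.
\end{proof}

For surfaces in $\RR^3$ this gives $\alpha=\frac\pi8\int(\Delta v)^2$, in agreement with the known formula $r=\frac\pi8(\kappa_1-\kappa_2)^2$.

\begin{theorem}\label{conjecture}
Let $m$ be even and $n>m$. The closed $m$-dimensional submanifolds $M\subset\RR^n$ with $R(M)\ne0$ form an open and dense set in the $C^\infty$ topology. For each of them, $E(cM)\ne E(M)$ whenever $c>0$ and $c\ne1$.
\end{theorem}

\begin{proof}
Proposition \ref{anomaly} gives $E(cM)=E(M)+R(M)\log c$. Openness follows from $R(M)=\int_Mr\,dx$.

For density, write $M$ near one of its points as the graph of $v_0$, with $v_0(p)=O(|p|^2)$. Take $v$ as in Lemma \ref{second}, and let $M_{\e,t}$ be obtained by replacing $v_0(p)$ with $v_0(p)+t\e v(p/\e)$. For small $\e$ this is an embedded submanifold for all $|t|\le1$. Put $v_\e(p)=\e^{-1}v_0(\e p)$, which tends to $0$ in $C^\infty$ on compact sets. By the scale invariance of $r\,dx$,
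\[
R(M_{\e,t})-R(M)=\int_{\operatorname{supp}v}\big(\mathcal R[v_\e+tv]-\mathcal R[v_\e]\big)dp\ \longrightarrow\ \int\mathcal R[tv]\,dp\qquad(\e\to0).
\]
By Lemma \ref{second} the limit is not identically zero in $t$. So for some fixed $\e$, the real analytic function $t\mapsto R(M_{\e,t})$ is not constant. It is therefore nonzero for all small $t\neq0$, and $M_{\e,t}\to M$ as $t\to0$.
\end{proof}

Exponents other than $-2m$ are excluded by scaling \cite[\S3.3]{OS}, so this proves the conjecture of O'Hara and Solanes in full. For surfaces, $R$ vanishes only on unions of round spheres. In higher dimensions there are other exceptions.

\begin{example}\rm
Let $M=S^{2a}\times S^{2b}\subset\RR^{m+2}$, with arbitrary radii, $a,b\ge1$ and $m=2a+2b$. On a sphere $S^{2a}$ of radius $l$, the squared distance $\tau$ from a point has density proportional to $\tau^{a-1}(4l^2-\tau)^{a-1}$. By convolution, the density of $\tau$ on $M$ is, near $0$, a polynomial of degree at most $m-3$. A pole at $z=-2m$ would require a term $\tau^{m-1}$, so $r\equiv0$. Since $M$ lies in a hypersphere, it is M\"obius equivalent to a hypersurface of $\RR^{m+1}$.
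\end{example}

\subsection{M\"obius invariance}

We set $0\log0=0$, so that $r\log|r|$ is a continuous function of the jet of $M$.

\begin{theorem}\label{closed}
Let $M\subset\RR^n$ be a closed submanifold of even dimension $m$. Then
\[
\mathcal E(M)=E(M)+\frac1m\int_Mr\log|r|\,dx
\]
is invariant under M\"obius transformations. The uncorrected energy $E$ is constant on the M\"obius orbit of $M$ if and only if $r\equiv0$.
\end{theorem}

\begin{proof}
By Propositions \ref{anomaly} and \ref{structure}, and by \eqref{rlaw},
\[
E(gM)=E(M)+\int_Mr\sigma_g\,dx,\qquad \int_{gM}r\log|r|\,dx=\int_Mr\,(\log|r|-m\sigma_g)\,dx .
\]
This proves the invariance of $\mathcal E$, and also that of $E$ when $r\equiv0$.

Conversely, suppose that $E$ is constant on the orbit. Inversion in the unit sphere centred at $a\notin M$ has $\sigma_g=-2\log|x-a|$. Hence the logarithmic potential of the measure $r\,dx$ vanishes almost everywhere in $\RR^n$. Away from the origin, the Fourier transform of $\log|x|$ is a nonzero multiple of $|\xi|^{-n}$. So the Fourier transform of $r\,dx$ vanishes, and $r\equiv0$.
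\end{proof}

For $m=2$, the energies \eqref{AS} are the functionals $\mathcal E+c\int|r|$, up to the topological term and a reparametrization of $c$. They cannot be minimized.

\begin{proposition}\label{unbounded}
Let $m\equiv2\pmod4$ and $c\in\RR$. Then $\mathcal E(M)+c\int_M|r|\,dx$ is unbounded below on every isotopy class of nonempty closed $m$-dimensional submanifolds of $\RR^n$.
\end{proposition}

\begin{proof}
We may assume that $M$ contains a flat disc. Take $v$ as in Lemma \ref{second}, so that $\alpha>0$. Let $M'$ be obtained by inserting the graph of $t\e v(p/\e)$ at the centre of the disc.

Let $b_t(z)$ be the regularized integral over $\RR^m\times\RR^m$ of the difference between the integrands of \eqref{laurent} for the graph of $tv$ and for the plane. This difference vanishes unless one of the two points lies in $\operatorname{supp}v$, so the integral converges at infinity for $z$ near $-2m$. The constant term $e(t)$ of $b_t$ at $-2m$ is smooth and even in $t$, and $e(0)=0$. The functions $B_{M'}(z)-B_M(z)$ and $\e^{z+2m}b_t(z)$ differ only by integrals over pairs with one point in the bump and the other outside the disc. Near $z=-2m$ these are holomorphic and $O(\e^m)$. Hence, if $r_t$ is the local residue of the graph of $tv$,
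\[
E(M')-E(M)=e(t)+\log\e\int r_t+O(\e^m).
\]
By \eqref{rlaw}, the logarithmic term of $\mathcal E$ changes by $\frac1m\int r_t\log|r_t|-\log\e\int r_t$. Since $r_t/t^2$ is bounded, Lemma \ref{second} shows that the total change of $\mathcal E+c\int|r|$ is
\[
e(t)+\frac1m\int r_t\log|r_t|+c\int|r_t|+O(\e^m)=\frac{2\alpha}{m}\,t^2\log|t|+O(t^2)+O(\e^m).
\]
Only the last term depends on $M$. Fixing a small $t$ and then choosing $\e$ small, we lower the functional by a positive amount independent of $M$. The submanifold $M'$ is isotopic to $M$ and again contains a flat disc, so the step can be repeated indefinitely.
\end{proof}

\section{Energies of submanifolds with boundary}

\subsection{M\"obius invariance in even dimensions}

When $M$ has boundary, Proposition \ref{structure} leaves the extra anomaly $\frac12\int_M(P\sigma_g-r\sigma_g)$. We cancel it using Branson's continuation in the dimension \cite{Br} and the formal minimal extension of Graham and Witten \cite{GW,GR}. That extension was used in \cite{CGK} to define $Q$-curvatures for a different family of operators.

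\begin{lemma}\label{Q}
Let $m$ be even. On each $m$-dimensional submanifold $N\subset\RR^n$ there is a function $Q=Q_N$ such that
\[
e^{m\sigma_g}\,Q_{gN}\circ g=Q_N+\tfrac12(P\sigma_g-r\sigma_g)
\]
for all M\"obius transformations $g$. The value $Q(x)$ is a universal polynomial in the derivatives at $x$ of the function whose graph over $T_xN$ is $N$. It vanishes if $N$ is flat.
\end{lemma}

\begin{proof}
Write $N$ locally as the graph of $v(p)$. Let $Y\subset\RR^n\times\RR$ be the graph of a function $\hat v(p,t)\sim\sum_iv_i(p)t^{2i}$ that is even in $t$ and has $v_0=v$. Give $\{t>0\}$ the hyperbolic metric. The hyperbolic mean curvature of $Y$ has length $O(t^{m+1})$ exactly when
\[
I^{ab}\partial_a\partial_b\hat v-\frac{m+1}{t}\,\partial_t\hat v=O(t^m),
\]
where $I^{ab}$ is the inverse of the Euclidean first fundamental form of $Y$. The coefficient of $t^{2i-2}$ on the left is $2i(2i-m-2)v_i$ plus terms involving only $v_0,\dots,v_{i-1}$. So this condition determines $v_1,\dots,v_{m/2}$ uniquely (cf.\ \cite[Theorem 3.1]{GR}).

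For an integer $\ell\ge0$, let $N_\ell\subset\RR^n\times\RR^\ell$ be the graph of $\sum_{i\le m/2}v_i(p)|t|^{2i}$, where now $t\in\RR^\ell$. Thus $N_0=N$. The map $g$ extends to a M\"obius transformation of $\RR^{n+\ell}$ commuting with $O(\ell)$, and for $\ell=1$ the extension is a hyperbolic isometry. By uniqueness, $g(N_\ell)$ and $(gN)_\ell$ agree up to $O(|t|^{m+2})$. Fix $x\in N$ and put
\[
P^{(\ell)}f=\frac{o_{m-1}}{o_{m+\ell-1}}\,P^{N_\ell}_{m/2}f(x),\qquad q_{N,x}(\ell)=P^{(\ell)}1 .
\]
These involve at most $m+1$ derivatives of $N_\ell$. So \eqref{covariance}, with $d=m+\ell$, $j=m/2$ and $\sigma=\sigma_g$, gives
\begin{equation}\label{ell}
e^{m\sigma(x)}q_{gN,gx}(\ell)=P^{(\ell)}\big(e^{\ell(\sigma-\sigma(x))/2}\big),\qquad \ell=0,1,2,\dots
\end{equation}

We compute each side by \eqref{Pj}, using graphs over the tangent spaces. The graphing function, its Jacobian and $\sigma$ are smooth functions of $(p,|t|^2)$ that do not depend on $\ell$. Write $\theta=(\theta',\theta'')\in\RR^m\times\RR^\ell$. The coefficient of $s^m$ in \eqref{Pj} is then a polynomial in $\ell$, $\theta'$ and $|\theta''|^2$. Monomials with an odd exponent in $\theta'$ have mean zero on $S^{m+\ell-1}$. The mean of $(\theta')^{2\beta}|\theta''|^{2b}$ is
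\[
\frac{\prod_i(2\beta_i-1)!!\;\prod_{k=0}^{b-1}(\ell+2k)}{\prod_{k=0}^{|\beta|+b-1}(m+\ell+2k)},
\]
and this also holds for $\ell=0$. Hence both sides of \eqref{ell} are rational functions of $\ell$, regular at $0$, and they agree identically.

Define $Q_N(x)=q_{N,x}'(0)$. Since $P^{(0)}f=Pf(x)$, the derivative of the right side of \eqref{ell} at $\ell=0$ is $Q_N(x)+\frac12P(\sigma-\sigma(x))(x)$. This is the stated law. If $N$ is flat then so is $N_\ell$, and $q_{N,x}\equiv0$.
\end{proof}

\begin{theorem}\label{even}
Let $M\subset\RR^n$ be a compact submanifold of even dimension $m$, with or without boundary. Then
\[
E(M)+\int_M\Big(\frac1m\,r\log|r|-Q\Big)dx
\]
is invariant under M\"obius transformations.
\end{theorem}

\begin{proof}
Let $\sigma=\sigma_g$. By Propositions \ref{anomaly} and \ref{structure}, equation \eqref{rlaw} and Lemma \ref{Q}, the three terms change under $g$ by
\[
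\frac12\int_M(r\sigma+P\sigma),\qquad-\int_Mr\sigma,\qquad-\frac12\int_M(P\sigma-r\sigma).
\]
The sum is zero.
\end{proof}

For a domain $r=Q=0$, and we recover the theorem of \cite{OS} on domains of even dimension. If $m<n$ a correction is needed. Indeed, $R(M)=\int_Mr\,dx$ still holds, and the proof of Theorem \ref{conjecture} applies at any interior point.

\subsection{Lie algebra cohomology}

The obstruction in odd dimensions is a cohomology class. We construct it by a variant of the van Est map \cite{vE}.

Let $G$ be a Lie group with Lie algebra $\mathfrak g$, and consider germs at $(e,\dots,e)$ of continuous functions $W(\g)$, where $\g=(g_0,\dots,g_m)\in G^{m+1}$. We call $W$
\begin{itemize}
\item {\em invariant} if $W(hg_0,\dots,hg_m)=W(\g)$ for $h$ near $e$;
\item {\em split} if $W=W_0+\dots+W_m$, with $W_j$ continuous and independent of $g_j$;
\item {\em trivial} if it is split and the $W_j$ can be chosen invariant.
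\end{itemize}
Let $d_i$ be the exterior derivative in the variable $g_i$. For smooth $W$, let $\D W$ be the pull-back of $d_1\cdots d_mW$ by the diagonal map $G\to G^{m+1}$. We identify $H^*(\mathfrak g)$ with the cohomology of left invariant forms.

\begin{lemma}\label{class}
One can assign to each invariant split germ $W$ a class $[W]\in H^m(\mathfrak g)$. The assignment is linear, vanishes on trivial germs, and commutes with restriction to Lie subgroups. If $W$ is smooth, then $[W]$ is the class of $\D W$.
\end{lemma}

\begin{proof}
Let $W$ be invariant and split. Given $\g$ and $\g'$, and $A\subset\{0,\dots,m\}$, let $\g^A$ have entries $g_i'$ for $i\in A$ and $g_i$ otherwise. Splitness gives
\begin{equation}\label{mixed}
\sum_A(-1)^{|A|}W(\g^A)=0 .
\end{equation}
If $W$ is smooth, it follows that $d_0d_1\cdots d_mW=0$. Then $\D W$ is a closed left invariant form. Call $W$ {\em smoothly trivial} if it is trivial with smooth terms $W_j$. In that case $\D W=\D W_0$ is the differential of the pull-back of $d_2\cdots d_mW_0$, which is left invariant. So $\D W$ has class zero.

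Now fix $j$ and $a\in G$ near $e$. In \eqref{mixed} take $g_j'=g_ja$, and $g_i'=g_j$ for $i\ne j$. If $A$ contains some $i\ne j$, then $W(\g^A)$ is invariant and independent of $g_i$. The two remaining terms show that $W(\dots,g_ja,\dots)-W$ is trivial. Average over $a$ with a smooth probability density of small support, and do this for $j=0,\dots,m$ in turn. We obtain a smooth invariant split germ $W^*$ such that $W^*-W$ is trivial, and is smoothly trivial if $W$ is smooth.

In particular, a smooth trivial germ $W=\sum W_j$ is smoothly trivial, because $W=(W-W^*)+\sum W_j^*$. We may therefore define $[W]$ as the class of $\D W'$, where $W'$ is any smooth invariant split germ with $W'-W$ trivial. The stated properties follow, since restriction to a subgroup preserves triviality and commutes with $\D$.
\end{proof}

From now on $m$ is odd. Let $\BB\subset\RR^m$ be the closed unit ball and $S=\partial\BB$. Put $\delta(x)=(1-|x|^2)/2$, and let $\nu=\delta^{-m}dx$ be the hyperbolic volume form. Let $G\cong SO_0(m+1,1)$ be the connected group of orientation preserving M\"obius transformations of $\RR^m\cup\{\infty\}$. Let $H\cong SO_0(m,1)$ be the subgroup preserving $\BB$, with Lie algebra $\mathfrak h$, and put $\pi(h)=h(0)$ for $h\in H$.

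\begin{lemma}\label{volume}
The class of $\pi^*\nu$ in $H^m(\mathfrak h)$ is not the restriction of a class in $H^m(\mathfrak g)$.
\end{lemma}

\begin{proof}
We first show that the class is nonzero. The complexifications of $\mathfrak h$ and $\mathfrak{so}(m+1)$ agree. Under this identification $\pi^*\nu$ is a nonzero multiple of the pull-back of the volume form by $SO(m+1)\to S^m$, $A\mapsto A\xi_0$, where $\xi_0\in S^m$ is fixed. Let $\tau_\xi$ be the reflection in $\xi^\perp$, and map $S^m$ to $SO(m+1)$ by $\xi\mapsto\tau_\xi\tau_{\xi_0}$. The composite $S^m\to S^m$ is $\xi\mapsto2\langle\xi,\xi_0\rangle\xi-\xi_0$, which has degree $1+(-1)^{m+1}=2$. So the pulled-back form is not exact.

Now let $\tau$ be a linear reflection of $\RR^m$, and let $\iota$ be the inversion in $S$. Since $\tau\iota\in G$ and $G$ is connected, conjugation by $\tau\iota$ acts trivially on $H^m(\mathfrak g)$. As $\iota$ commutes with $H$, this conjugation acts on $H$ by $h\mapsto\tau h\tau$, and so changes the sign of $\pi^*\nu$. If the class of $\pi^*\nu$ were a restriction, it would equal its own negative.
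\end{proof}

\subsection{The residue of the ball}

\begin{lemma}\label{ball}
Put $u^0(f)=\Res_{w=0}\int_\BB f\delta^w\nu$ for $f\in C^\infty(\BB)$. Then $u_\BB=\kappa u^0$ for some $\kappa\ne0$.
\end{lemma}

\begin{proof}
Both distributions are supported on $S$ and are invariant under $O(m)$ and $H$. For $u_\BB$ this follows from Propositions \ref{anomaly} and \ref{structure}. For $u^0$ it follows from $h^*\nu=\nu$, the identity $\delta\circ h=e^{\sigma_h}\delta$, and the simplicity of the pole. Both are nonzero. Indeed $u^0(\delta^{m-1})=o_{m-1}$, while $u_\BB(1)=R(\BB)\neq0$ because, for odd $m$,
\[
B_\BB(z)=\frac{C_m\,2^z}{(z+m)\,(z+m+1)(z+m+3)\cdots(z+2m)},\qquad C_m>0
\]
(see \cite[\S4.4]{OS}).

A nonzero $O(m)$-invariant distribution supported on $S$ has the form $\sum_{j\le k}a_j\int_S\partial_\delta^jf$ with $a_k\ne0$. Suppose that it is also $H$-invariant. Testing on $f=\delta^k\psi$ gives
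\[
\int_Se^{k\sigma_h}\,\psi\circ h=\int_S\psi=\int_Se^{(m-1)\sigma_h}\,\psi\circ h
\]
for all $\psi$ and all $h\in H$. This forces $k=m-1$. Hence the combination $u_\BB-\kappa u^0$ that has $a_{m-1}=0$ must vanish.
\end{proof}

\subsection{Failure of M\"obius invariance in odd dimensions}

\begin{theorem}\label{odd}
Let $m$ be odd and $n\ge m$. There is no local functional $F$ such that $E+F$ is M\"obius invariant on the compact $m$-dimensional submanifolds of $\RR^n$ with boundary. This remains true if invariance is required only for domains in $\RR^m$ that are $C^\infty$-close to $\BB$ and for transformations close to the identity.
\end{theorem}

\begin{proof}
M\"obius transformations of $\RR^m$ extend to $\RR^n$, so it suffices to prove the second assertion. Suppose that $F$ exists. By Proposition \ref{anomaly},
\begin{equation}\label{Flaw}
F(h\Omega)=F(\Omega)-u_\Omega(\sigma_h)
\end{equation}
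for $\Omega$ near $\BB$ and $h\in G$ near $e$. We shall construct an invariant split germ on $G^{m+1}$ whose class restricts to a nonzero multiple of the class of $\pi^*\nu$.

\medskip\noindent
{\em Step 1. A family of domains.} Let $\Delta^m=\{t\in[0,1]^{m+1}:\sum t_i=1\}$. For $\g\in G^{m+1}$ near $(e,\dots,e)$ and $t\in\Delta^m$, the implicit function theorem gives a unique solution $\gamma=\gamma_\g(t)\in G$ near $e$ of
\[
\sum_it_i\log(\gamma^{-1}g_i)=0 .
\]
It is smooth in $(\g,t)$ and satisfies $\gamma_{h\g}=h\gamma_\g$. It is independent of $g_j$ when $t_j=0$, and it lies in $H$ when all the $g_i$ do.

Let $\xi_0,\dots,\xi_m\in S$ be the vertices of a regular simplex. The open hemispheres $\{\langle\theta,\xi_i\rangle>0\}$ cover $S$ and have no common point. Let $\chi=(\chi_0,\dots,\chi_m)$ be a smooth partition of unity subordinate to them. Then $\chi$ maps $S$ to $\partial\Delta^m$, and it has degree $\pm1$ because $\langle\theta,\sum\chi_i(\theta)\xi_i\rangle>0$. Choose a second partition of unity $(\zeta_j)$ on $S$ with $\operatorname{supp}\zeta_j\cap\operatorname{supp}\chi_j=\emptyset$. Extend $\chi_i$ and $\zeta_j$ to be constant along rays.

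On the shell $K=\{1/2\le|x|\le1\}$ define
\[
\phi_\g(x)=\gamma_\g(\chi(x))\,x .
\]
This is an embedding close to the identity. Let $\Omega_\g$ be the compact domain bounded by $\phi_\g(S)$. Define a function $\omega_\g$ on the collar $\phi_\g(K)$ by
\[
\omega_\g(\phi_\g x)=\sum_i\chi_i(x)\,\sigma_{g_i^{-1}}(\phi_\g x).
\]
Since $u_{\Omega_\g}$ is supported on the boundary, we may put
\[
W(\g)=u_{\Omega_\g}(\omega_\g)-F(\Omega_\g).
\]

\medskip\noindent
{\em Step 2. The germ $W$ is invariant and split.} We have $\phi_{h\g}=h\phi_\g$ and $\Omega_{h\g}=h\Omega_\g$. By \eqref{moebius}, $\omega_{h\g}\circ h=\omega_\g-\sigma_h$. Proposition \ref{anomaly} and \eqref{Flaw} then show that both terms of $W$ change by $-u_{\Omega_\g}(\sigma_h)$. So $W$ is invariant.

Near $\operatorname{supp}\zeta_j$, neither $\phi_\g$ nor $\omega_\g\circ\phi_\g$ depends on $g_j$. By Proposition \ref{continuation}, the number $u_{\Omega_\g}((\zeta_j\circ\phi_\g^{-1})\,\omega_\g)$ is therefore smooth in $\g$ and independent of $g_j$. On domains, the density $f_1$ in \eqref{local} depends only on $x$, so the divergence theorem turns its integral into a boundary integral. Thus $F(\Omega_\g)$ is the integral over $S$ of a continuous function of a jet of $\phi_\g$. Inserting $\zeta_j$ in this integral gives a continuous function independent of $g_j$. Summing over $j$, we see that $W$ is split.

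\medskip\noindent
{\em Step 3. Restriction to $H$.} Let now $\g\in H^{m+1}$. Then $\Omega_\g=\BB$, and by Lemma \ref{ball}
\begin{equation}\label{WH}
W(\g)=\kappa\,u^0(\omega_\g)-F(\BB).
\end{equation}
Put
\[
\delta_\g=\prod_i(\delta\circ g_i^{-1}\circ\phi_\g)^{\chi_i}=(e^{\omega_\g}\delta)\circ\phi_\g ,
\]
and let $T(\g)$ be the constant term at $w=0$ of the continuation of $\int_K\delta_\g^w\,\phi_\g^*\nu$. It is smooth in $\g$, since $\delta_\g/\delta$ is smooth and positive on $K$ and $\delta^m\phi_\g^*\nu$ is smooth there. The integrand is unchanged when $\g$ is replaced by $h\g$ with $h\in H$, and it is independent of $g_j$ near $\operatorname{supp}\zeta_j$. Hence $T$ is trivial on $H^{m+1}$.

Let $D_\g\subset\BB$ be the domain bounded by $\phi_\g(\frac12S)$. A change of variables gives
\[
\int_K\delta_\g^w\,\phi_\g^*\nu=\int_{\BB\setminus D_\g}e^{w\omega_\g}\delta^w\nu .
\]
Taking constant terms, we find
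\begin{equation}\label{T}
T(\g)=\mathrm{const}-\int_{D_\g}\nu+u^0(\omega_\g).
\end{equation}

Write $\nu=d\eta$ on the open ball. Define $\Psi_\g(s,\theta)=\gamma_\g(\chi(\theta))(s\theta)$ on $[0,\frac12]\times S$, so that $\Psi_\g(0,\cdot)=\pi\circ\gamma_\g\circ\chi$. By Stokes' theorem, and because $\chi$ has degree $\pm1$,
\begin{equation}\label{V}
\int_{D_\g}\nu=\int_{[0,\frac12]\times S}\Psi_\g^*\nu+\int_S(\pi\circ\gamma_\g\circ\chi)^*\eta=\int_{[0,\frac12]\times S}\Psi_\g^*\nu\pm V(\g),
\end{equation}
where
\[
V(\g)=\int_{\partial\Delta^m}(\pi\circ\gamma_\g)^*\eta=\int_{\Delta^m}(\pi\circ\gamma_\g)^*\nu .
\]
The integral of $\Psi_\g^*\nu$ is trivial for the same reason as $T$. The first expression for $V$ shows that it is split, and the second that it is invariant. Constants are trivial, so \eqref{WH}, \eqref{T} and \eqref{V} give $[W|_{H^{m+1}}]=\pm\kappa[V]$.

\medskip\noindent
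{\em Step 4. The class of $V$.} Take $g_0=e$ and $g_i=\exp(s_iX_i)$, with $X_i\in\mathfrak h$. Then
\[
\pi(\gamma_\g(t))=\sum_{i\ge1}t_is_i\,\pi_*X_i+O(|s|^2),
\]
together with its derivatives in $t$. Hence
\[
V(\g)=\frac{s_1\cdots s_m}{m!}\,\pi^*\nu(X_1,\dots,X_m)+O(|s|^{m+1}).
\]
The value $\D V(X_1,\dots,X_m)$ is the alternating sum of the mixed derivatives $\partial_{s_1}\cdots\partial_{s_m}V$ at $s=0$ over the $m!$ orderings of the $X_i$. So $\D V=\pi^*\nu$.

By Lemma \ref{class}, the class $[W]\in H^m(\mathfrak g)$ restricts to $\pm\kappa$ times the class of $\pi^*\nu$. Since $\kappa\ne0$, this contradicts Lemma \ref{volume}.
\end{proof}

\begin{remark}\rm
The obstruction disappears if umbilics are excluded. Let $\Omega\subset\RR^m$, $m\ge3$, have a boundary without umbilics. For $p\in\partial\Omega$ there is a M\"obius transformation $g_p$, unique up to isometries, such that at $g_p(p)$ the image of $\partial\Omega$ has mean curvature $0$ and the norm of its trace-free second fundamental form has value $1$ and differential $0$. Indeed, these conditions prescribe the $1$-jet of $\sigma_{g_p}$ at $p$. The preimages under $g_p$ of the normal lines at $g_p(p)$ foliate a neighbourhood of $\partial\Omega$. Let $\omega_\Omega=\sigma_{g_p}$ on the leaf through $p$. Then $\omega_{h\Omega}\circ h=\omega_\Omega-\sigma_h$, so $E(\Omega)+u_\Omega(\omega_\Omega)$ is M\"obius invariant by Proposition \ref{anomaly}.
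\end{remark}

Combining Theorems \ref{conjecture}, \ref{closed}, \ref{even} and \ref{odd} with the two cases proved in \cite{OS}, we obtain the complete list.

\begin{corollary}
(i) Let $1\le m<n$. On closed $m$-dimensional submanifolds of $\RR^n$, the energy $E$ is M\"obius invariant if and only if $m$ is odd. For every $m$ there is a local functional $F$ such that $E+F$ is M\"obius invariant.

(ii) Let $1\le m\le n$. On compact $m$-dimensional submanifolds of $\RR^n$ with nonempty boundary, $E$ is M\"obius invariant if and only if $m=n$ and $m$ is even. There is a local functional $F$ such that $E+F$ is M\"obius invariant if and only if $m$ is even.
\end{corollary}

\end{document}
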